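\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{set}[thm]{Setup}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\mult}{\operatorname{mult}}

\title{\textbf{Manifolds with semipositive and bad anticanonical divisor are Poisson}}
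\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a rationally connected projective manifold, of any dimension, whose anticanonical bundle has a smooth semipositive metric. We prove that $-K_X$ fails to be semi-ample exactly when $X$ carries a non-zero Poisson structure preserving all pluri-anticanonical sections. It follows that a compact K\"ahler manifold of non-negative Ricci curvature has semi-ample anticanonical bundle or carries a non-zero Poisson structure.
\end{abstract}

\section{Introduction}

Let $X$ be a complex projective manifold with nef anticanonical divisor. The decomposition theorem of Cao and H\"oring \cite{CH19} reduces much of the study of $X$ to the rationally connected case. If $-K_X$ is semi-ample, the anticanonical morphism then takes the place that the anticanonical embedding has for Fano manifolds. However, abundance fails for $-K_X$, already for the plane blown up in nine very general points. One says that $-K_X$ is \emph{bad} in this case, and a basic problem of the classification is to understand which manifolds have this property.

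In low dimension the problem has been approached by explicit classification. Bauer and Peternell \cite{BP04} described the surfaces and determined the numerical invariants of the rationally connected threefolds. Xie \cite{Xie20,Xie23} went on to classify these threefolds when $|-K_X|$ has no fixed part, and to describe their structure when it has one. These arguments rest on the Riemann--Roch formula and on Mori's list of contractions in dimension three.

The purpose of this paper is to give an answer in every dimension when $-K_X$ is \emph{semipositive}, that is, when it has a smooth hermitian metric with semipositive curvature. By Yau's theorem this is equivalent to the existence of a K\"ahler metric with non-negative Ricci curvature. Chen, Filip, Sun, Tosatti and Zhang \cite{CFSTZ26} recently classified the surfaces in this class, and showed that it contains every blow-up of nine points of a smooth cubic. In arbitrary dimension, the structure of the universal cover is known \cite{DPS96,CDP15}, and it was recently proved that $\kappa(-K_X)\geq 0$ \cite{Ope26b}.

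A \emph{Poisson structure} on $X$ is a holomorphic bivector field $\Pi$ with $[\Pi,\Pi]=0$. A non-zero section $s$ of $-mK_X$ defines, away from its zeros and up to a root of unity, a holomorphic volume form $\Omega_s=s^{-1/m}$. We say that $\Pi$ \emph{preserves} $s$ if $d(\Pi\hook\Omega_s)=0$. Equivalently, $s$ is invariant under all local Hamiltonian flows. Our first main result is the following characterisation.

\begin{thm}\label{mainRC}
Let $X$ be a rationally connected projective manifold with $-K_X$ semipositive. The following are equivalent:
\begin{enumerate}[label=\normalfont(\arabic*)]
\item $-K_X$ is not semi-ample;
\item $X$ carries a non-zero Poisson structure which preserves every non-zero section of $-mK_X$, for every $m\geq 1$.
\end{enumerate}
If they hold, the Poisson structure can be chosen invariant under any given finite group of automorphisms of $X$.
\end{thm}

The symplectic leaves of such a Poisson structure are tangent to the Iitaka fibration of $-K_X$. The condition on sections cannot be omitted, since $\PP^2$ and the rational elliptic surfaces are Poisson. Our second main result needs neither rational connectedness nor projectivity.

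\begin{thm}\label{mainKahler}
Let $X$ be a compact K\"ahler manifold with non-negative Ricci curvature. If $-K_X$ is not semi-ample, then $X$ carries a non-zero Poisson structure. In particular, $-K_X$ is semi-ample whenever $H^0(X,\bigwedge^2T_X)=0$.
\end{thm}

In dimension three, the Poisson structure can be read off from earlier work. If $X$ is a rationally connected threefold with $-K_X$ nef and bad, then $|-K_X|=A+|mH|$, where $m\geq 2$ and $H$ moves in a pencil \cite[Corollary 2.8]{Xie20}. If $h_0,h_1$ span the pencil, the product of $h_0\,dh_1-h_1\,dh_0$ with a section of $A+(m-2)H$ is an integrable section of $\Omega_X^1(-K_X)=\bigwedge^2T_X$. Theorem \ref{mainRC} shows that this consequence of the inequality $m\geq 2$ persists in all dimensions.

The proof has three steps. If $-K_X$ is not semi-ample, we first find an effective divisor $D\sim_\Q -K_X$ such that $(X,D)$ is log canonical but not klt, and all its lc centres lie in the stable base locus $\mathbf B(-K_X)$. We call such a pair \emph{twisted} if, on a dlt model, $-K_X$ is not semi-ample on some minimal lc centre, or has non-torsion monodromy around a cycle of $\PP^1$-links (see Definition \ref{dftwisted}). The second step shows that our pair is twisted.

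\begin{prop}\label{lifting}
Let $X$ be a projective manifold with $-K_X$ semipositive, and let $D\sim_\Q-K_X$ be an effective divisor such that $(X,D)$ is log canonical but not klt. If $(X,D)$ is not twisted, then some lc centre of $(X,D)$ is not contained in $\mathbf B(-K_X)$.
\end{prop}

The third step is the main one, and it only requires nefness.

\begin{prop}\label{poisson}
Let $X$ be a projective manifold with $-K_X$ nef, and let $D\sim_\Q-K_X$ be an effective divisor such that $(X,D)$ is log canonical and twisted. Then $X$ carries a non-zero Poisson structure which is tangent to $D$ and preserves the section defining a multiple of $D$. It can be chosen invariant under any given finite group of automorphisms of $(X,D)$.
\end{prop}

The idea is that a twist forces an extension of mixed Hodge structures to be non-split. This moves the volume form of $X\setminus \Supp D$ to a logarithmic class of type $(n-1,1)$, where $n=\dim X$. Since $D$ is nef, the Hodge--Riemann relations on the boundary strata turn this class into a logarithmic $(n-2)$-form, hence into a bivector field.

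The proof uses two results from recent preprints, stated below as Theorems \ref{genab} and \ref{exact}. We do not prove Theorem \ref{mainRC} for all nef anticanonical divisors. These need not be semipositive \cite{Koi17}, and the first two steps use the metric.

\section{Preliminaries}

We work over $\CC$ and follow \cite{Kol13} for singularities of pairs. Pullbacks of a line bundle are denoted by the same letter. A bivector field $\Pi$ is \emph{tangent} to a divisor if $\Pi(dz)$ vanishes on $\{z=0\}$ whenever $z$ is a local coordinate defining its support. For a hermitian line bundle $F$, we write $\nabla$ for the Chern connection acting on $F$-valued forms, and $\{\cdot,\cdot\}$ for the sesquilinear wedge product of such forms.

\begin{thm}[{\cite[Theorem 1.1]{Ope26a}}]\label{genab}
On a projective klt pair $(Z,B)$ with $K_Z+B\sim_\Q0$, every nef $\Q$-Cartier divisor is numerically equivalent to a semi-ample one.
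\end{thm}

\begin{thm}[{\cite[Theorem 1.1 and Section 1]{Ope26b}}]\label{exact}
Let $X$ be a projective manifold with $L=-K_X$ semipositive. Then $\kappa(L)\geq0$. Moreover, let $x\in X$ and let $\mathcal N$ be a line bundle with $-\mathcal N$ pseudo-effective. If there are effective integral divisors $N_j\sim m_jL+\mathcal N$ with $m_j\to\infty$ and $\mult_xN_j=o(m_j)$, then $x\notin\mathbf B(L)$.
\end{thm}

\begin{thm}[\cite{Eno93,DPS01}]\label{harmonic}
Let $(V,\omega)$ be a compact K\"ahler manifold of dimension $d$, and let $F$ be a line bundle with a smooth metric of curvature $\theta\geq0$. Every harmonic $F$-valued $(d,q)$-form can be written $\omega^q\wedge\gamma$, where $\gamma\in H^0(V,\Omega_V^{d-q}\otimes F)$ and $\nabla\gamma=0$. In particular $\theta\wedge\gamma=0$.
\end{thm}

\begin{nota}\label{residues}
Let $E=\sum E_i$ be a simple normal crossing divisor on a projective manifold $Y$ of dimension $n$. Its strata are the components of the intersections $E_I=\bigcap_{i\in I}E_i$, with $E_\emptyset=Y$. For $I=\{i_1<\dots<i_j\}$, the residue along $E_I$ is normalised by
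\[
\Res_I(d\log z_{i_1}\wedge\dots\wedge d\log z_{i_j}\wedge\psi)=\psi|_{E_I}.
\]
Put $\varepsilon(i_a,I)=(-1)^{a-1}$. For a family $x=(x_J)$ of forms on the $E_J$, put
\[
(\delta x)_I=\sum_{i\in I}\varepsilon(i,I)\,x_{I\setminus i}|_{E_I}.
\]
\end{nota}

The residue of $\Res_{I\setminus i}u$ along $E_I$ is $(-1)^{|I|-1}\varepsilon(i,I)\Res_Iu$. Let $u$ be a smooth section of $K_Y(E)\otimes F$, and let $\gamma=(\gamma_J)_{|J|=j}$ be a family of holomorphic $F$-valued $(n-j-1)$-forms with $\nabla\gamma_J=0$. Stokes' theorem on each $E_J$ gives
\begin{equation}\label{stokes}
\sum_{|J|=j}\int_{E_J}\{\Res_J\bar\partial u,\gamma_J\}
=\pm2\pi\ii\sum_{|I|=j+1}\int_{E_I}\{\Res_Iu,(\delta\gamma)_I\}.
\end{equation}

\begin{thm}[\cite{Elz83,NA87,DH88}]\label{link}
Let $C\subset E$ be a union of strata, and let $N$ be the complement of $E$ in a regular neighbourhood of $C$ in $Y$. Then $H^*(N,\Q)$ has a mixed Hodge structure for which the cup product and the maps from $H^*(Y\setminus E,\Q)$ and $H^*(C,\Q)$ are morphisms. Its Hodge filtration $\mathsf F$ comes from the stupid filtration of $\Omega^\bullet_Y(\log E)|_C$, and
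\[
\operatorname{gr}_{\mathsf F}^pH^{p+q}(N,\CC)=H^q(C,\Omega_Y^p(\log E)|_C).
\]
\end{thm}

For one stratum, the weight filtration $\mathsf W$ counts logarithmic poles as in \cite{Del71}. For a union of strata one takes the Mayer--Vietoris complex. Note that $H^1(C)\to H^1(N)$ is injective by the Leray spectral sequence.

\begin{set}\label{setup}
Let $X$ be a projective manifold of dimension $n$ with $L\coloneqq-K_X$ nef, and let $G\subset\Aut(X)$ be a finite group. Let $D\sim_\Q L$ be a $G$-invariant effective divisor such that $(X,D)$ is log canonical but not klt. We fix an even integer $r>0$ and a $G$-invariant section $s$ of $rL$ with divisor $rD$, and we put $U=X\setminus\Supp D$.
\end{set}

In this setup we fix a $G$-equivariant dlt modification $(X',\Delta)\to(X,D)$ which is an isomorphism over $U$. It is obtained by running an equivariant minimal model program over $X$ from an equivariant log resolution \cite{BCHM10,Pro21}. We choose the resolution so that distinct boundary components in one orbit are disjoint. This remains true for $\lfloor\Delta\rfloor$, because the program is an isomorphism at the generic points of the lc centres of $(X',\Delta)$. Invariant divisors on $X'$ are $\Q$-Cartier, so every component of $\lfloor\Delta\rfloor$ is $\Q$-Cartier.

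The \emph{strata} of $X'$ are the lc centres of $(X',\Delta)$ and $X'$ itself. Each stratum $W$ is normal, and the residue of $s^{-1}$ is an $r$-canonical form $\varpi_W$ with divisor $-r\Delta_W$, where $(W,\Delta_W)$ is dlt. We put $\partial W=\lfloor\Delta_W\rfloor$. The minimal strata are klt and pairwise disjoint, and they all have the same dimension, which we denote by $c$ \cite[Theorems 4.16, 4.19 and 4.40]{Kol13}. Let $X^\circ\subset X'$ be the open set where $X'$ is smooth and $\Delta$ is reduced with simple normal crossings. It meets every stratum.

\begin{lem}\label{snc}
For every stratum $W$ we have $W_{\mathrm{reg}}\setminus\Supp\Delta_W\subset X^\circ$.
\end{lem}

\begin{proof}
We work near a point $x\in W_{\mathrm{reg}}\setminus\Supp\Delta_W$. Let $S_1,\dots,S_j$ be the components of $\lfloor\Delta\rfloor$ containing $W$. Taking their index one covers successively, we obtain a finite cover $\hat X\to X'$, \'etale over the smooth locus and with a single point over $x$, on which the pullbacks $\hat S_i$ are Cartier. The pulled back pair is dlt. The scheme $\hat W=\bigcap\hat S_i$ is Cohen--Macaulay and generically reduced, hence reduced. Being an lc centre, it is normal.

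By adjunction, the pullback of $K_W$ is $K_{\hat W}$ plus an effective divisor. So $\hat W\to W$ is \'etale in codimension one, hence \'etale by purity, hence an isomorphism. The cover is \'etale over the generic point of $W$, so it has degree one. Thus the $S_i$ are Cartier and cut out the smooth scheme $W$. It follows that $X'$ is smooth and $\sum S_i$ has simple normal crossings at $x$. No other component of $\Delta$ contains $x$, since $x\notin\Supp\Delta_W$.
\end{proof}

We next pass to a cover on which the volume form is single valued. Put
\[
\tilde U=\{\xi\in K_X|_U\mid\xi^r\cdot s=1\}.
\]
This is a possibly disconnected \'etale cover of $U$ with an action of $\Gamma=\mu_r\times G$. Its tautological $n$-form $\Omega$ is an eigenvector for a character $\chi$ of $\Gamma$. The cover extends to an \'etale cover of $X^\circ$.

\begin{nota}\label{cover}
Let $\Sigma\subset\Supp\Delta$ be a $G$-invariant closed subset containing no stratum. We denote by $Y\to X'$ a $\Gamma$-equivariant smooth projective compactification of the above cover of $X^\circ\setminus\Sigma$, such that $E=Y\setminus\tilde U$ has simple normal crossings and the preimage of $\Sigma$ is a divisor. The pullback of $D$ is $\sum a_iE_i$ with all $a_i>0$. We denote by $P\subset E$ the polar divisor of $\Omega$.
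\end{nota}

The poles of $\Omega$ are simple, since $(X,D)$ is log canonical. Blowing up a stratum of $P$ gives an lc place, whose centre on $X'$ meets $X^\circ\setminus\Sigma$. Hence the strata of $P$ are exactly the components of the strict preimages of the strata of $X'$. For such a stratum $V$ we write $\Omega_V$ for the residue of $\Omega$. It is holomorphic if $V$ is minimal.

A stratum $W$ of $X'$ of dimension $c+1$ is called a \emph{link} if $\partial W$ has two components $Z,Z'$, and there are a birational contraction $W\dashrightarrow W'$ and a fibration $W'\to T$ of normal projective varieties such that:
\begin{itemize}
\item the general fibre is $\PP^1$, and $Z,Z'$ are not contracted on $W'$ and map birationally to $T$;
\item on a common resolution of $W$ and $W'$, the bundle $L$ is the pullback of a line bundle on $T$.
\end{itemize}
These are the $\PP^1$-links of \cite[Section 4.4]{Kol13} along which $L$ is trivial. If $z$ is a rational function on $W'$ with horizontal divisor $Z-Z'$, then
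\begin{equation}\label{linkform}
\varpi_W=(d\log z)^r\otimes\varpi_T
\end{equation}
for a rational $r$-canonical form $\varpi_T$ on $T$. Hence a link induces a birational map $Z\dashrightarrow Z'$ matching $\varpi_Z$ with $\varpi_{Z'}$. It also induces isomorphisms
\[
H^0(Z,mL)\simeq H^0(W,mL)\simeq H^0(Z',mL).
\]
A \emph{cycle of links} is a simple cycle in the graph whose vertices are the minimal strata and whose edges are the links. Its \emph{monodromy} is the resulting automorphism of $H^0(Z,mL)$, for a vertex $Z$ of the cycle.

\begin{df}\label{dftwisted}
In Setup \ref{setup}, the pair $(X,D)$ with its chosen dlt model is twisted if one of the following holds:
\begin{enumerate}[label=\normalfont(\Alph*)]
\item $L|_Z$ is not semi-ample for some minimal stratum $Z$;
\item for some cycle of links and some $m$, the monodromy has an eigenvalue which is not a root of unity.
\end{enumerate}
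\end{df}

Propositions \ref{lifting} and \ref{poisson} are understood with respect to this choice of model, which is equivariant for the finite group under consideration.

\section{Nef anticanonical divisor with twisted boundary}

\subsection{The weight complex of a nef divisor}

We use Setup \ref{setup} and Notation \ref{cover}. On $\bigoplus_IH^*(E_I,\CC)$ we consider the two operators
\[
(\iota x)_J=\sum_{i\notin J}\varepsilon(i,J\cup i)\,(x_{J\cup i})_*,
\qquad
(\rho x)_I=\sum_{i\in I}\varepsilon(i,I)\,a_i\,x_{I\setminus i}|_{E_I},
\]
where $(\cdot)_*$ is the Gysin map. Up to a constant, $\iota$ is the first differential of the weight spectral sequence of $\tilde U$. Both operators commute with multiplication by classes from $H^2(Y)$, and
\begin{equation}\label{commutator}
\iota^2=\rho^2=0,\qquad\iota\rho+\rho\iota=L.
\end{equation}
Indeed, the terms with two distinct indices cancel, and the remaining terms add up to multiplication by $\sum a_i[E_i]=c_1(L)$. When $L=0$, these are the relations used in \cite{GNA90} for degenerations.

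Fix $p\geq0$ and put
\[
\cA_j=\bigoplus_{|I|=n-p-j}H^{p,0}(E_I),\qquad
\cB_j=\bigoplus_{|I|=n-p-j}H^{p+1,1}(E_I).
\]
Thus $\rho$ lowers $j$ by one, $\iota\cA_j\subset\cB_{j+1}$ and $L\cA_j\subset\cB_j$. The operators $\iota$ and $\rho$ are adjoint for the pairing
\[
\langle x,y\rangle=(\ii)^{p^2}\sum_I\frac1{a_I}\int_{E_I}x_I\wedge\bar y_I,
\qquad a_I=\prod_{i\in I}a_i,
\]
which is hermitian on classes whose degree has the parity of $p$. The group $\Gamma$ acts on all these spaces, with the signs coming from the reordering of indices. It preserves the operators and the pairing.

\begin{lem}\label{linear}
Let $\eta\in\cB_2$ be a $\chi$-eigenvector and let $\gamma_0\in\cA_1$. Suppose that
\[
\iota\eta=0,\qquad\rho\gamma_0=0,\qquad L\gamma_0=0,\qquad\langle\rho\eta,\gamma_0\rangle\neq0.
\]
Then there is a non-zero $\chi$-eigenvector $\beta_0\in\cA_2$ with $\iota\beta_0=0$.
\end{lem}

\begin{proof}
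Fix a $\Gamma$-invariant K\"ahler class $\omega$ on $Y$. Distinct isotypic components are orthogonal, so we may project $\gamma_0$ and work throughout in the $\chi$-eigenspaces. We use the following facts.
\begin{itemize}
\item The form $\langle\omega^j\cdot,\cdot\rangle$ is positive definite on $\cA_j$. As $L$ is a limit of K\"ahler classes, $\langle\omega L\cdot,\cdot\rangle$ and $\langle L^2\cdot,\cdot\rangle$ are semipositive on $\cA_2$.
\item For $j\geq2$, a class $x\in\cB_j$ is primitive if and only if $\langle\omega^{j-1}x,\cA_j\rangle=0$. If it is primitive and non-zero, then $\langle\omega^{j-2}x,x\rangle<0$ by the Hodge--Riemann relations.
\end{itemize}

\emph{Step 1. The kernel of $\langle\omega L\cdot,\cdot\rangle$ on $\cA_2$ is $R\coloneqq\ker(L\colon\cA_2\to\cB_2)$.}
If $\beta$ is in the kernel, then $L\beta$ is primitive and $\langle L\beta,L\beta\rangle=\langle L^2\beta,\beta\rangle\geq0$. Hence $L\beta=0$.

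\smallskip
Put $V=\{\gamma\in\cA_1\mid\rho\gamma=0,\ L\gamma=0\}$. It contains $\rho R$. Let $V'$ be the orthogonal complement of $\rho R$ in $V$ for $\langle\omega\cdot,\cdot\rangle$.

\smallskip
\emph{Step 2. For $\gamma\in V'$ there is $\beta\in\cA_2$ with $\iota\gamma=L\beta$.}
We have $\langle\omega\,\iota\gamma,R\rangle=\langle\omega\gamma,\rho R\rangle=0$. By Step 1 there is $\beta$ such that $x=\iota\gamma-L\beta$ satisfies $\langle\omega x,\cA_2\rangle=0$, so $x$ is primitive. Now $L\iota\gamma=0$, and $\rho\iota\gamma=0$ by \eqref{commutator}. Therefore
\[
\langle x,x\rangle=\langle\gamma,\rho\iota\gamma\rangle-2\operatorname{Re}\langle L\iota\gamma,\beta\rangle+\langle L^2\beta,\beta\rangle\geq0,
\]
which forces $x=0$.

\smallskip
\emph{Step 3. There is $\beta\in\cA_2$ with $\rho\beta\neq0$ and $\rho\iota\beta=0$.}
For $\gamma$ and $\beta$ as in Step 2, we have $L\rho\beta=\rho\iota\gamma=0$, so $\rho\beta\in V$. Let $S\gamma$ be its projection to $V'$. Since $\beta$ is unique modulo $R$, this defines an endomorphism $S$ of $V'$.

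Consider the linear form $\varphi(\gamma)=\langle\iota\gamma,\eta\rangle$ on $V$. As $\iota\eta=0$, every $\beta\in\cA_2$ satisfies
\[
\langle\iota\rho\beta,\eta\rangle=\langle L\beta,\eta\rangle-\langle\iota\beta,\iota\eta\rangle=\langle L\beta,\eta\rangle.
\]
Hence $\varphi$ vanishes on $\rho R$, and $\varphi\circ S=\varphi$ on $V'$. Since $\varphi(\gamma_0)\neq0$, the form $\varphi$ is non-zero on $V'$. So $1$ is an eigenvalue of $S$. Let $\gamma\neq0$ be an eigenvector. After changing the corresponding $\beta$ by an element of $R$, we have $\rho\beta=\gamma$. Then $\rho\iota\beta=L\beta-\iota\gamma=0$.

\smallskip
\emph{Step 4. Conclusion.}
Choose $\tau\in\rho\cA_3$ such that $\beta_0=\beta+\tau$ is orthogonal to $\rho\cA_3$ for $\langle\omega^2\cdot,\cdot\rangle$. Then $\iota\beta_0\in\cB_3$ is primitive. By Step 3, $\beta$ lies in the kernel of the hermitian form $\langle\omega\,\iota x,\iota y\rangle=\langle\omega x,\rho\iota y\rangle$. Hence
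\[
\langle\omega\,\iota\beta_0,\iota\beta_0\rangle=\langle\omega\tau,\rho\iota\tau\rangle=\langle\omega\tau,L\tau\rangle\geq0,
\]
and so $\iota\beta_0=0$. Finally $\beta_0\neq0$, because $\rho\beta_0=\rho\beta\neq0$.
\end{proof}

\subsection{Flat bundles on the boundary}

The class $\gamma_0$ will come from the geometry of a twist. Put $w=1$ in case (A) and $w=0$ in case (B) of Definition \ref{dftwisted}, and put $e=n-c-1+w$.

\begin{lem}\label{datum}
Suppose that $(X,D)$ is twisted. For a suitable $\Sigma$ in Notation \ref{cover}, there exist a connected union $C$ of strata of $P$ of codimension $e\geq1$, a pure sub-Hodge structure $K_0\subset H^1(C,\Q)$ of weight $w$, a class $x_0\in K_0\otimes\CC$, an integer $m>0$ and a closed form $\alpha\in H^0(C,\Omega_Y^1(\log E)|_C)$ with the following properties.
\begin{enumerate}[label=\normalfont(\roman*)]
\item With $N$ as in Theorem \ref{link}, the class $\alpha+x_0\in H^1(N,\CC)$ is rational. On a component of $C$ contained in $E_i$, the residue of $2\pi\ii\,\alpha$ along $E_i$ is $ma_i$.
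\item Let $x\in x_0+K_0$, and let $\nu$ be its image in $H^1(C,\OO_C)$. There is a family $\gamma=(\gamma_I)_{|I|=e}$ of holomorphic $(n-e-1)$-forms, zero on the strata outside $C$, such that $\delta\gamma=0$, $L\gamma=0$ in cohomology, and
\[
\sum_I\int_{E_I}\Res_I(\nu\wedge\Omega)\wedge\bar\gamma_I\neq0.
\]
\end{enumerate}
\end{lem}

\begin{proof}
In both cases we construct a flat line bundle $\cM$ on $C$ and a section $\sigma$ of $mL-\cM$, with $r\mid m$, whose zeros lie over $\Sigma$. We first show how this gives (i).

In local frames, flat for $\cM$, the section $\sigma$ is the restriction of a unit times a monomial in the equations of the components of $E$ over $\Sigma$. This is clear on a single stratum. Where two components of $C$ meet, the two restrictions of $\sigma$ agree on the intersection, so the exponents agree and the units glue. Put
\[
\alpha=\frac1{2\pi\ii}\,d\log\bigl(s^{m/r}/\sigma\bigr).
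\]
The ideal $\mathcal I_C$ is monomial, so $d\mathcal I_C\subset\mathcal I_C\,\Omega^1_Y(\log E)$. Hence $\alpha$ does not depend on the local extension of $\sigma$. It has the required residues, and its class in $H^1(N,\CC/\Z)$ is the monodromy of $\cM$ up to sign. So (i) holds if $2\pi\ii\,x_0$ is a logarithm of this monodromy with the appropriate sign.

Call a prime divisor on a component $V$ of $C$ a \emph{boundary divisor} if it is cut out by a component of $E$ not containing $V$. The divisor of $\sigma|_V$ represents $mc_1(L)$, and it is supported on boundary divisors which are not strata of $P$. Hence $L\gamma=0$ as soon as $\gamma$ restricts to zero on all these divisors.

\medskip\noindent
\emph{Case (A).}
By Theorem \ref{genab}, we can write $mL|_Z=H+\cM$ with $r\mid m$, $H$ globally generated and $\cM\in\Pic^0(Z)$. Let $\sigma$ be a non-zero section of $H$, and let $\Sigma$ be the $G$-orbit of its zero set. Let $C$ be a stratum of $P$ over $Z$. We give $\cM|_C$ its unitary flat structure and put $K_0=H^1(C,\Q)$.

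The group $A=\Aut^0(Z,\Delta_Z)$ is an abelian variety, and $A\to\operatorname{Alb}(Z)$ is an isogeny \cite[Section 4]{Amb05}, \cite{Xu20}. So an orbit map induces an isogeny $\Pic^0(Z)\to\Pic^0(A)$. Let $A'$ be the identity component of the kernel of
\[
\phi_H\colon A\to\Pic^0(Z),\qquad a\mapsto a^*H-H.
\]
The induced map $A\to\Pic^0(A)$ is symmetric. Hence the image of $\phi_H$ is the identity component of the kernel of $\Pic^0(Z)\to\Pic^0(A')$. If $\cM|_{A'}$ were torsion, we would have $j\cM=a^*H-H$ for some $j\geq1$ and $a\in A$. Then $jmL|_Z=(j-1)H+a^*H$ would be globally generated, contrary to (A). Thus $\cM|_{A'}$ is not torsion.

The map $\phi_H$ only depends on the numerical class of $H$, and an abelian variety acts trivially on a projective space. So $A'$ preserves every effective Cartier divisor numerically equivalent to $H$. In particular it preserves $\Sigma\cap Z$, and hence the open set
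\[
Z^\flat=Z_{\mathrm{reg}}\setminus(\Supp\Delta_Z\cup\Sigma).
\]
The form $\varpi_Z$ is $A'$-invariant, so $A'$ acts on each component of the normalised cover defined by its $r$-th root. By equivariant resolution, $A'$ acts on a smooth projective variety $Z^*\to Z$ birational to $C$.

For $v\in\operatorname{Lie}A'$, put $\gamma=v\hook\Omega_C$. This form is holomorphic on $Z^*$, hence on $C$. By Lemma \ref{snc}, a boundary divisor $S\subset C$ lies over $Z\setminus Z^\flat$. If $S$ appears as a divisor on $Z^*$, it is therefore $A'$-invariant. Otherwise its centre on $Z^*$ has dimension less than $c-1$. In both cases $\gamma|_S=0$. Thus $\delta\gamma=0$ and $L\gamma=0$.

Represent $\nu$ by an antiholomorphic form on $Z^*$. The flat bundle defined by $x$ is $\pm\cM$ up to torsion, so $\nu$ is non-zero on the orbits of $A'$. Choose $v$ such that the constant $\nu(\bar v)$ is non-zero. The integral in (ii) equals
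\[
\pm\,\nu(\bar v)\int_C\Omega_C\wedge\overline{\Omega_C}\neq0.
\]

\medskip\noindent
\emph{Case (B).}
Take an eigenvector of the monodromy whose eigenvalue is not a root of unity. After raising it to a power, we may assume $r\mid m$. Transporting it around the cycle gives a section $\sigma$ of $mL-\cM$, where $\cM$ is trivial on each link and has non-torsion monodromy around the cycle. Let $\Sigma$ be the $G$-orbit of the zero set of $\sigma$. It contains no stratum. It also contains no divisor of a link $W$ which dominates the base $T$, since sections of $mL|_W$ come from $T$.

Orient the cycle, and choose $z$ in \eqref{linkform} vanishing at the initial vertex of each link. By \eqref{linkform}, a stratum $V$ of $P$ over a link is birational to $\tilde T\times\PP^1$ for a cover $\tilde T$ of $T$, and
\[
\Omega_V=d\log z\wedge\gamma_V
\]
with $\gamma_V$ a $c$-form on $\tilde T$. So $V$ contains exactly two minimal strata of $P$, both birational to $\tilde T$. The form $\gamma_V$ is holomorphic on them, hence on $V$. The cover is \'etale at the generic points of the minimal strata, so the strata over the given cycle form disjoint cycles. Let $C$ be one of them, and let $K_0=\mathsf W_0H^1(C,\Q)\simeq\Q$. The monodromy of $\cM$ around $C$ is not torsion, so $x_0\notin K_0$. A cycle has at least two links, so $e\geq1$.

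Let $\gamma$ be the family of the $\gamma_V$ for $V\subset C$. A divisor of $V$ dominating $T$ lies over a divisor of $W'$, hence over a divisor of $W$. By Lemma \ref{snc}, the two minimal strata are therefore the only boundary divisors of $V$ dominating $T$. On all the others, $\gamma_V$ restricts to zero. On a minimal stratum $V_0\subset C$, the two adjacent components contribute $\Omega_{V_0}$ and $-\Omega_{V_0}$ to $\delta\gamma$, because $z$ has a zero on one and a pole on the other. Thus $\delta\gamma=0$ and $L\gamma=0$.

Since $x\neq0$, the class $\nu$ is a non-zero multiple of the class of $\bar\partial\phi$. Here $\phi$ is a smooth function on one component $V$, equal to $0$ and $1$ near its two minimal strata $V_0$ and $V_1$, and $\bar\partial\phi$ is extended by zero to $C$. We conclude by
\[
\int_V\bar\partial\phi\wedge d\log z\wedge\gamma_V\wedge\bar\gamma_V
=\pm2\pi\ii\int_{V_1}\Omega_{V_1}\wedge\overline{\Omega_{V_1}}\neq0.\qedhere
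\]
\end{proof}

\subsection{Construction of the Poisson structure}

\begin{lem}\label{logform}
In the setting of Lemma \ref{datum}, the $\chi$-eigenspace of $H^0(Y,\Omega_Y^{n-2}(\log E))$ is non-zero.
\end{lem}

\begin{proof}
\emph{Step 1. A derivation which moves $\alpha$.}
The image of $\alpha$ in $H^1(N)/K_0$ is rational and lies in $\mathsf F^1$. It is non-zero, because $\alpha$ has a non-zero residue. The weights of $H^1(N)$ are at most $2$. Hence $K=K_0\oplus\Q(\alpha+x_0)$ is a mixed sub-Hodge structure of $H^1(N,\Q)$ with $K/K_0\simeq\Q(-1)$.

Let $\mathfrak g$ be the space of pairs of degree-preserving derivations of $H^*(\tilde U,\Q)$ and $H^*(N,\Q)$ which:
\begin{itemize}
\item commute with the restriction map and with the action of $\Gamma$ on $H^*(\tilde U)$;
\item preserve the weight filtrations, $K_0$ and $K$.
\end{itemize}
All these conditions are given by morphisms of mixed Hodge structures, so $\mathfrak g$ is a mixed Hodge structure.

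Deligne's splitting $\bigoplus I^{a,b}$ is functorial and compatible with tensor products \cite[Section 3.1]{PS08}. So the operator $\mathsf w$ acting by $a+b$ on $I^{a,b}$ belongs to $\mathfrak g_\CC$. The elements of $\mathfrak g_\CC$ acting by $j$ on each $\operatorname{gr}_j^{\mathsf W}$ thus form a non-empty affine space defined over $\Q$. Let $\mathsf w_0$ be a rational point of it. The operator $\mathsf w_0-\mathsf w$ lowers weights. Let $\mathsf n\in\mathfrak g_\CC$ be its component of bidegree $(-1,w-1)$.

The eigenspace of $\mathsf w_0$ on $K$ for the eigenvalue $2$ is spanned by $\alpha+x$ for some $x\in x_0+K_0$. Since $\mathsf w_0x=wx$, we get $\mathsf w_0\alpha=2\alpha+(2-w)x$. On the other hand $\mathsf w\alpha\in\mathsf F^1$. Every bigraded component of $\mathsf w_0-\mathsf w$ kills $K_0$, the quotient $K/K_0$ has type $(1,1)$, and $K_\CC/\mathsf F^1$ has type $(0,w)$. So only the component $\mathsf n$ contributes modulo $\mathsf F^1$, and
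\[
\mathsf n\alpha\equiv(2-w)\,x\pmod{\mathsf F^1}.
\]

\emph{Step 2. The class $\eta$.}
The form $\Omega$ has at most $n-c$ polar components through any point, so its class lies in $\mathsf F^n\cap\mathsf W_{2n-c}$. Therefore
\[
\mathsf n\Omega\in\mathsf F^{n-1}\cap\mathsf W_{n+e-1}H^n(\tilde U,\CC),
\]
and it is in the $\chi$-eigenspace. By strictness, its image in $H^1(Y,\Omega^{n-1}_Y(\log E))$ comes from a class
\[
\tilde\eta\in H^1\bigl(Y,\mathsf W_{e-1}\Omega_Y^{n-1}(\log E)\bigr),
\]
which we may take in the $\chi$-eigenspace. Put $p=n-e-1$. Then $\eta=(\Res_J\tilde\eta)_{|J|=e-1}$ belongs to $\cB_2$, and $\iota\eta=0$.

In $H^{n+1}(N)$ we have $\alpha\cup\Omega\in\mathsf F^{n+1}=0$. Applying the derivation $\mathsf n$ gives
\begin{equation}\label{leibniz}
\alpha\wedge\tilde\eta=-(2-w)\,\nu\wedge\Omega
\quad\text{in}\quad
\mathsf F^nH^{n+1}(N)=H^1(C,K_Y(E)|_C),
\end{equation}
where $\nu$ is the image of $x$ in $H^1(C,\OO_C)$.

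\smallskip
\emph{Step 3. Conclusion.}
Let $\gamma$ be given by Lemma \ref{datum} (ii) for this $x$. Since $\delta\gamma=0$, formula \eqref{stokes} shows that
\[
\ell(\psi)=\sum_{|I|=e}\int_{E_I}\Res_I\psi\wedge\bar\gamma_I
\]
is a well-defined linear form on $H^1(C,K_Y(E)|_C)$. By \eqref{leibniz}, we have $\ell(\alpha\wedge\tilde\eta)\neq0$. Each term of $\tilde\eta$ has at most $e-1$ logarithmic poles. Hence, on the components of $C$,
\[
\Res_I(\alpha\wedge\tilde\eta)=\frac m{2\pi\ii}\,(\rho\eta)_I.
\]
Put $\gamma_0=(a_I\gamma_I)\in\cA_1$. Then $\rho\gamma_0=0$, $L\gamma_0=0$ and $\langle\rho\eta,\gamma_0\rangle\neq0$.

Lemma \ref{linear} now gives a non-zero family $\beta_0$ of holomorphic $p$-forms on the strata of codimension $e-1$, in the $\chi$-eigenspace, with $\iota\beta_0=0$. The weight spectral sequence for the cohomology of $\Omega_Y^{n-2}(\log E)$ degenerates at the second page \cite[3.2.13]{Del71}. As $p+e-1=n-2$, the family $\beta_0$ is the residue of a global logarithmic $(n-2)$-form. The projection of this form to the $\chi$-eigenspace has the same residue, so it is non-zero.
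\end{proof}

For a reduced divisor with normal crossings, the following lemma is observed in \cite{LP24}. We handle fractional coefficients by adding a Fermat hypersurface.

\begin{lem}\label{jacobi}
In Setup \ref{setup}, a bivector field $\Pi$ which is tangent to $D$ and satisfies $d(\Pi\hook\Omega)=0$ is a Poisson structure.
\end{lem}

\begin{proof}
We have $[\Pi,\Pi]\hook\Omega=\pm d((\Pi\wedge\Pi)\hook\Omega)$. So we have to show that $(\Pi\wedge\Pi)\hook\Omega$ is closed.

Let $\PP\to X$ be the projective completion of the vector bundle $L^{\oplus(r-1)}$, with fibre coordinates $x_j$. Let $H\subset\PP$ be the closure of $\{s+\sum x_j^r=0\}$. In local coordinates $z_i$ on $X$ and the associated frame of $L$, put
\[
\Xi=\frac{dz_1\wedge\dots\wedge dz_n\wedge dx_1\wedge\dots\wedge dx_{r-1}}{s+\sum x_j^r}.
\]
This is a global generator of $K_\PP+H$. Over $\tilde U$, the substitution $x_j=s^{1/r}y_j$ trivialises $\PP$ and gives
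\[
\Xi=\Omega\wedge\Phi,\qquad\Phi=\frac{dy_1\wedge\dots\wedge dy_{r-1}}{1+\sum y_j^r}.
\]
This form is logarithmic on $Y\times\PP^{r-1}$, so $(\PP,H)$ is log canonical.

A local vector field $v$ on $X$ tangent to $D$ lifts, keeping the $y_j$ constant, to
\[
v+\frac{v(s)}{rs}\sum x_j\frac\partial{\partial x_j}.
\]
This lift is holomorphic on $\PP$ and tangent to $H$. Away from the singular locus of $\Supp D$, the field $\Pi\wedge\Pi$ is locally a sum of wedge products of such vector fields. Contracting its lift with $\Xi$, we see that $((\Pi\wedge\Pi)\hook\Omega)\wedge\Phi$ is a form on $\PP$ with logarithmic poles along $H$, outside a subset of codimension two. By \cite[Theorem 1.5]{GKKP11}, it extends to a logarithmic form on a log resolution of $(\PP,H)$. It is therefore closed \cite{Del71}, and so is $(\Pi\wedge\Pi)\hook\Omega$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{poisson}.]
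Let $\beta\neq0$ be a form given by Lemma \ref{logform}. Since $\beta$ and $\Omega$ have the same character, the equation $\Pi\hook\Omega=\beta$ defines a $G$-invariant bivector field $\Pi$ on $U$.

Near a general point of a component $\{z_1=0\}$ of $D$, with coefficient $b\in(0,1]$, the form $\Omega$ is a unit times
\[
z_1^{1-b}\,d\log z_1\wedge dz_2\wedge\dots\wedge dz_n.
\]
As $\beta$ is logarithmic, the coefficients of $\Pi$ in the frame $z_1\partial_{z_1},\partial_{z_2},\dots,\partial_{z_n}$ have order at least $b-1>-1$. They are thus holomorphic. Hence $\Pi$ extends to $X$ and is tangent to $D$. Global logarithmic forms are closed, so $\Pi$ preserves $s$. It is a Poisson structure by Lemma \ref{jacobi}.
\end{proof}

\section{Semipositive anticanonical divisor}

In this section we fix a smooth semipositive metric $h$ on $L=-K_X$.

\subsection{Singularities of the pluri-anticanonical systems}

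The passage from twisted forms to divisors in the next proof follows \cite[Section 5]{LMPTX23} and \cite{Ope26b}.

\begin{lem}\label{complement}
Let $X$ be a rationally connected projective manifold with $L$ semipositive. Let $D\sim_\Q L$ be an effective divisor such that $(X,D)$ is klt outside $\mathbf B(L)$. Then $(X,D)$ is log canonical.
\end{lem}

\begin{proof}
Suppose by contradiction that the log canonical threshold $t$ of $D$ is less than $1$. The multiplier ideal $\mathcal J=\mathcal J(tD)$ defines a non-empty reduced subscheme $V\subset\mathbf B(L)$.

For $m\geq1$ and $0\leq t'\leq1$, the singular metric on $mL$ obtained from $h^{m-t'}$ and the divisor $t'D$ has semipositive curvature. Since $t<1$, the extension theorem of Cao, Demailly and Matsumura \cite[Theorem 1.1]{CDM17} applies. It says that the maps
\begin{equation}\label{cdm}
H^q(X,\OO_X(K_X+mL)\otimes\mathcal J)\to H^q(X,\OO_X(K_X+mL))
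\end{equation}
are injective for all $q$. For $m=1$, this shows that $\mathcal J$ has no cohomology, so $\chi(V,\OO_V)=1$. Hence the polynomial $\chi(V,K_X+mL)$ is non-zero for $m\gg0$. So for some $q$ and infinitely many $m$, the map \eqref{cdm} is not surjective. For these $m$, Theorem \ref{harmonic} gives forms
\[
\gamma_m\in H^0(X,\Omega_X^{n-q}\otimes\OO_X(mL))
\]
which do not vanish identically along $V$. After passing to a subsequence, there is a point $x\in V$ with $\gamma_m(x)\neq0$ for all these $m$.

Let $\mathcal G\subset\Omega_X^{n-q}$ be the saturated subsheaf generated by the $\gamma_m$, and put $\mathcal N=\det\mathcal G$. Since $-K_X$ is nef, $-\mathcal N$ is pseudo-effective \cite{Ou23}, \cite[Section 4]{LMPTX23}. Choose a generic basis $\gamma_{m_1},\dots,\gamma_{m_l}$ of $\mathcal G$, and let $u_0$ be its wedge product. By Cramer's rule,
\[
u_0\,\gamma_m=\sum_iu_{m,i}\,\gamma_{m_i},\qquad
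u_{m,i}\in H^0\Bigl(X,\mathcal N+\bigl(m+\textstyle\sum_{j\neq i}m_j\bigr)L\Bigr).
\]
As $\gamma_m(x)\neq0$, for each $m$ one of the $u_{m,i}$ has multiplicity at most $\mult_xu_0$ at $x$. Theorem \ref{exact} gives $x\notin\mathbf B(L)$, which is a contradiction.
\end{proof}

\subsection{Lifting sections from the minimal strata}

We return to Setup \ref{setup}, with $L$ semipositive, and we take $\Sigma=\emptyset$ in Notation \ref{cover}. For a stratum $V$ of $P$, let $\partial V$ be the union of the smaller strata of $P$ contained in $V$.

Let $W$ be a stratum of $X'$ of dimension $c+1$, and let $m\geq1$. We call $\sigma\in H^0(\partial W,mL)$ \emph{liftable} if, for each stratum $V$ of $P$ over $W$, the form $\sigma\cdot\Res_{\partial V}\Omega_V$ is the residue of a section of $K_V+\partial V+mL$. A section which extends to $W$ is liftable. The next lemma adapts the gluing method of Fujino \cite{Fuj00}.

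\begin{lem}\label{trichotomy}
For a stratum $W$ of $X'$ of dimension $c+1$, one of the following holds:
\begin{enumerate}[label=\normalfont(\arabic*)]
\item $W$ is a link;
\item $Z=\partial W$ is irreducible and has a birational involution which preserves $\varpi_Z$ and lifts to an involution of $\bigoplus_mH^0(Z,mL)$, and the invariant sections extend to $W$;
\item for all $m\geq1$, every section in $H^0(\partial W,mL)$ is liftable.
\end{enumerate}
\end{lem}

\begin{proof}
The pair $(W,\Delta_W)$ is plt. We replace $W$ by a small $\Q$-factorialisation, and write $\Delta_W=\partial W+B$. Fix an integer $t>2\dim W$. Then
\[
K_W+B+tL\sim_\Q tL-\partial W.
\]

\emph{Case 1. The divisor $tL-\partial W$ is pseudo-effective.}
Let $V$ be a stratum of $P$ over $W$, and let $\omega\wedge\gamma$ be a harmonic form representing a class in $H^1(V,K_V+mL)$. By Theorem \ref{harmonic}, $\Theta=(\ii)^{c^2}\{\gamma,\gamma\}$ is a smooth closed positive $(c,c)$-form with $\Theta\cdot L=0$. On a smooth model dominating $V$ and $W$, we get
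\[
0\leq\int_{\partial V}\Theta\leq\Theta\cdot\partial W\leq t\,\Theta\cdot L=0.
\]
So $\gamma$ restricts to zero on $\partial V$. By \eqref{stokes}, the image of the coboundary map
\[
H^0(\partial V,K_{\partial V}+mL)\to H^1(V,K_V+mL)
\]
is orthogonal to all harmonic forms. It is therefore zero, and (3) holds.

\smallskip
\emph{Case 2. The divisor $tL-\partial W$ is not pseudo-effective.}
By \cite{BCHM10}, a $(K_W+B+tL)$-minimal model program with scaling ends with a Mori fibre space $W'\to T$. By the bound on the length of extremal rays, every contracted ray is $L$-trivial, hence $\partial W$-positive. In particular $L$ descends to $T$.

The components of $\partial W$ are disjoint, so a $\partial W$-positive step does not contract any of them. The steps are crepant for $K_W+\Delta_W$. Hence the pair stays plt and the components stay disjoint. Some component of $\partial W'$ is ample over $T$. A component not dominating $T$ would be a union of fibres and would meet it. So all the components dominate $T$.

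If the general fibre of $\partial W'\to T$ is connected, every section of $mL$ on $\partial W$ comes from $T$, and (3) holds. This is the case when $\dim W'-\dim T\geq2$, since $\partial W'$ is relatively ample. Otherwise the general fibre of $W'\to T$ is $\PP^1$ and meets $\partial W'$ in two points. If $\partial W$ has two components, then $W$ is a link. If it has one, then (2) holds for the Galois involution over $T$. This involution preserves $\varpi_Z$ because the two residues on $\PP^1$ are opposite and $r$ is even.
\end{proof}

The following recurrence argument is due to Lo Bianco \cite{LB17}.

\begin{lem}\label{recurrence}
Let $Z$ be a minimal stratum, and let $g$ be a birational self-map of $Z$ preserving $\varpi_Z$. If an automorphism of $H^0(Z,mL)$ induces $g^*$ on ratios of sections, then it has finite order modulo scalars.
\end{lem}

\begin{proof}
Otherwise the Jordan form gives a rational function $f\neq0$ with $g^*f=f+1$, or with $g^*f=\lambda f$ where $\lambda$ is not a root of unity. In the first case put $\mathbb K=\CC$. In the second case, embed a finitely generated field of definition in a local field $\mathbb K$ with $|\lambda|\neq1$ \cite[Lemma 4.1]{Tit72}.

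Since $(Z,\Delta_Z)$ is klt, $|\varpi_Z|^{1/r}$ defines a finite measure on the $\mathbb K$-points of a log resolution. After a finite extension of $\mathbb K$ it is non-zero. It is $g$-invariant and gives no mass to proper subvarieties. But $|f|$ tends to $0$ or to $\infty$ along almost every orbit. This contradicts the Poincar\'e recurrence theorem.
\end{proof}

The second step of the next proof uses harmonic forms on the strata in the manner of \cite{CP20,CCM23}.

\begin{proof}[Proof of Proposition \ref{lifting}.]
\emph{Step 1. Sections on the minimal strata.}
Consider the graph of minimal strata and links, and add a loop for each stratum of type (2) in Lemma \ref{trichotomy}. Fix a vertex $Z$. As (A) fails, $H^0(Z,m_0L)\neq0$ for some $m_0>0$. The closed paths based at $Z$ act on the ring $\bigoplus_mH^0(Z,mL)$. Let $\mathfrak M$ be their image in $\operatorname{GL}(H^0(Z,m_0L))$, which is a finitely generated group.

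The homology of the graph is generated by the loops and the cycles of links. The loops act by involutions and (B) fails, so every element of $\mathfrak M$ has a root of unity as determinant. By Lemma \ref{recurrence}, every element has finite order. By Schur's theorem, $\mathfrak M$ is finite.

The product of the translates of a non-zero section is a non-zero invariant section $\sigma_Z\in H^0(Z,mL)$, for some $m>0$. We transport it to the vertices connected to $Z$, and we take the zero section on the other minimal strata. By Lemma \ref{trichotomy}, the resulting family $\sigma$ is liftable for every stratum of dimension $c+1$.

\smallskip
\emph{Step 2. Extension to $Y$.}
Put $k=n-c$ and $\mathcal K=\OO_Y(K_Y+P+mL)$. Let $\mathcal K_j\subset\mathcal K$ be generated by the local sections with poles along at most $j$ components of $P$. Then $\mathcal K_k=\mathcal K$ and $\mathcal K_{-1}=0$, and residues give
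\[
\mathcal K_j/\mathcal K_{j-1}\simeq\bigoplus_{|J|=j}\OO_{P_J}(K_{P_J}+mL).
\]
The forms $\sigma\Omega_V$, for $V$ minimal, define a section of $\mathcal K/\mathcal K_{k-1}$. The obstruction to lifting it to $\mathcal K/\mathcal K_{k-2}$ is the family of its coboundaries on the strata of dimension $c+1$. These vanish because $\sigma$ is liftable.

Suppose that we have a lift $u\in H^0(\mathcal K/\mathcal K_j)$ with $0\leq j\leq k-2$. Let $o(u)\in H^1(\mathcal K_j/\mathcal K_{j-1})$ be the obstruction to the next lift. It is represented by the forms $\Res_J\bar\partial\tilde u$, where $\tilde u$ is a smooth lift of $u$ to $\mathcal K$. By \eqref{stokes} and Theorem \ref{harmonic}, its $L^2$ product with a harmonic family $(\omega\wedge\gamma_J)$ is a fixed non-zero constant times
\begin{equation}\label{obstruction}
\sum_{|I|=j+1}\int_{P_I}\{\Res_Iu,(\delta\gamma)_I\}.
\end{equation}
The same formula holds for every section of $\mathcal K/\mathcal K_j$.

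Suppose that $\omega\wedge\gamma$ is orthogonal to $o(H^0(\mathcal K_{j+1}/\mathcal K_j))$. Applying \eqref{obstruction} to the section $\delta\gamma$ of $\mathcal K_{j+1}/\mathcal K_j$ gives $\delta\gamma=0$. So $\omega\wedge\gamma$ is orthogonal to $o(u)$ as well. It follows that $o(u)=o(u')$ for some $u'\in H^0(\mathcal K_{j+1}/\mathcal K_j)$. Then $u-u'$ lifts to $\mathcal K/\mathcal K_{j-1}$. Since $j+1<k$, it has the same residues as $u$ on the minimal strata. By descending induction we obtain $u\in H^0(Y,\mathcal K)$ with residues $\sigma\Omega_V$.

\smallskip
\emph{Step 3. Descent.}
Projecting $u$ to the $\mu_r$-eigenspace of $\Omega$ does not change these residues. We then have $u=\tau\Omega$ for a rational section $\tau$ of $mL$ on $X$. Consider a prime divisor of $X$ with coefficient $b\in[0,1]$ in $D$. If $b<1$, then $u$ has no pole above it, so $\tau$ has order greater than $b-1\geq-1$. If $b=1$, then $u$ has at most simple poles, so $\tau$ has non-negative order. Hence $\tau\in H^0(X,mL)$. Its restriction to $Z$ is $\sigma_Z\neq0$, so the image of $Z$ in $X$ is not contained in $\mathbf B(L)$.
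\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{mainRC}.]
Suppose that $L$ is not semi-ample, and let $G\subset\Aut(X)$ be finite. By Theorem \ref{exact}, we can choose $m$ such that $|mL|$ is non-empty, has base locus $\mathbf B(L)$, and defines a map whose image has dimension $\kappa(L)$. Let $\mathbb F\subset\CC(X)$ be the field generated by the ratios of its sections.

If a bivector field $\Pi$ satisfies $\Pi(df)\neq0$ for some $f\in\mathbb F$, then it does so for the function defining a general pencil in $|mL|$. It is then not tangent to a general member of $|mL|$. Choose general members $D_1,\dots,D_l$ with $l\geq h^0(X,\bigwedge^2T_X)+2$. Tangency is a linear condition on $\Pi$, so a dimension count shows that a bivector field tangent to all the $D_j$ satisfies $\Pi(df)=0$ for all $f\in\mathbb F$. Put
\[
D=\frac1{|G|\,lm}\sum_{g\in G}\sum_{j=1}^lg(D_j).
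\]
By Bertini's theorem and convexity, $(X,D)$ is klt outside $\mathbf B(L)$. It is log canonical by Lemma \ref{complement}. It is not klt, since otherwise $L$ would be semi-ample by Theorem \ref{genab} and the vanishing of $\Pic^0(X)$. We are thus in Setup \ref{setup}, and all lc centres lie in $\mathbf B(L)$.

By Proposition \ref{lifting}, the pair $(X,D)$ is twisted. Proposition \ref{poisson} gives a non-zero $G$-invariant Poisson structure $\Pi$ which is tangent to $D$ and preserves $s$. Let $s'$ be a non-zero section of $m'L$. The function $f=s'^r/s^{m'}$ is algebraic over $\mathbb F$, so $\Pi(df)=0$. As $\Omega_{s'}=f^{-1/(rm')}\Omega_s$, the form $\Pi\hook\Omega_{s'}$ is closed. This proves (2).

Conversely, suppose that $mL$ is generated by non-zero sections $s_0,\dots,s_l$, and that $\Pi$ preserves them. Put $f_j=s_j/s_0$. The form $\Pi\hook\Omega_{s_0}$ is closed, and its wedge product with each $df_j$ vanishes. View $\Pi$ as an $L$-valued $(n-2)$-form $\beta$. In the frame $s_0^{1/m}$ it is given by $\Pi\hook\Omega_{s_0}$, and the metric defined by the $s_j$ has weight $\frac1m\log\sum|f_j|^2$. Hence $\nabla\beta=0$ for this metric.

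Let $\omega$ be a K\"ahler form. Since $H^2(X,K_X+L)=H^2(X,\OO_X)=0$, the form $\omega^2\wedge\beta$ is $\bar\partial$-exact. Stokes' theorem gives $\int_X\omega^2\wedge\{\beta,\beta\}=0$, so $\Pi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainKahler}.]
By \cite{DPS96,CDP15}, the universal cover splits holomorphically and isometrically as $\CC^q\times V\times Z$. Here $V$ is compact, simply connected and Ricci-flat, and $Z$ is a rationally connected projective manifold with $-K_Z$ semipositive. The group $\pi_1(X)$ acts on each of the three factors. It has a normal subgroup $\Lambda\simeq\Z^{2q}$ of finite index which acts on $\CC^q$ as a lattice of translations. After replacing $\Lambda$ by a multiple, it acts trivially on $V$, and the closure of its image in the group of holomorphic isometries of $Z$ is a compact torus $T$.

\smallskip
\emph{Case $T=\{1\}$.}
The product $\CC^q/\Lambda\times V\times Z$ is a finite \'etale cover of $X$, so $-K_Z$ is not semi-ample. The image $G$ of $\pi_1(X)$ in $\Aut(Z)$ is finite. Theorem \ref{mainRC} gives a non-zero $G$-invariant Poisson structure on $Z$, which descends to $X$.

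\smallskip
\emph{Case $T\neq\{1\}$.}
Write $T=\mathfrak t_\Z\otimes\R/\Z$ and $\mathfrak t=\mathfrak t_\Z\otimes\R$. The image of $\Lambda$ in $T$ has an element of infinite order. Hence there is a homomorphism of abstract groups $\R/\Z\to\R$ for which the composition $\Lambda\to T\to\mathfrak t$ is non-zero. This composition is $\pi_1(X)$-equivariant.

Identifying $(\Lambda\otimes\R)^*$ with $\CC^q$ by the flat metric, we obtain a non-zero invariant tensor $\sum w_j\otimes v_j\in\CC^q\otimes_\R\mathfrak t$, where the $v_j$ form a basis of $\mathfrak t$. The holomorphic vector fields $v_j^{1,0}$ are linearly independent over $\CC$, because $T$ is a compact subgroup of the linear algebraic group $\Aut^0(Z)$. All the fields $w_j^{1,0}$ and $v_j^{1,0}$ commute. So $\sum w_j^{1,0}\wedge v_j^{1,0}$ is a non-zero invariant Poisson structure on the universal cover, and it descends to $X$.
\end{proof}

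\end{document}
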